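\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[4]

\begin{document}

\title{Variance and Limit Laws for Lattice Points in Thin Annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variance of the number of integer points in a randomly translated thin annulus is asymptotic to the volume whenever the width decays like some power of the radius. No slower decay works for all smooth convex bodies with positive curvature. For almost every such body we find the exact threshold, which is logarithmic, and we prove Poisson and normal limit laws.
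\end{abstract}

\maketitle

The integer points in a large and thin curved region are expected to behave like independent random points. Y. G. Sinai \cite{Si} established a Poisson law for planar annuli of fixed area when both shape and radius are random. P. Major \cite{M} showed that, in such a model, the law holds for almost every fixed shape when only the radius is random. See also \cite{Mi}. For annuli of growing area a normal law was conjectured in \cite{BL}, and it was proved for random radii and slowly shrinking widths in \cite{HR,Wi}. In this paper the radius is deterministic, and the annulus is translated at random.

Let $d\geq2$, and let $\cC$ be the class of convex bodies in $\R^d$ that have $C^\infty$ boundary with positive Gaussian curvature and contain the origin in their interior. For $\Omega\in\cC$ and $0<t\leq1\leq r$ set
\begin{gather*}
\Omega(r,t)=(r+t/2)\Omega\setminus(r-t/2)\Omega,\qquad \lambda=\lambda(r,t)=|\Omega(r,t)|,\\
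\cN(x)=\sum_{k\in\Z^d}\chi_{\Omega(r,t)}(x+k),\qquad V=V(r,t)=\int_{\T^d}|\cN(x)-\lambda|^2dx .
\end{gather*}
Thus $\lambda$ and $V$ are the mean and the variance of the random variable $\cN$ on the torus. Z. Cheng, J. L. Lebowitz and P. Major \cite{CLM} proved that $V/\lambda\to1$ when $d=2$ and $t=c/r$, in support of the conjecture that $\cN$ is asymptotically Poisson. L. Colzani, B. Gariboldi and G. Gigante \cite{CGG} proved that $V=\lambda(1+O(t^\beta))$ for some $\beta>0$, in every dimension, when $t\leq r^{-\alpha}$ with $\alpha>(d-1)/(d+1)$. They asked whether this range can be enlarged. Their theorem was extended in \cite{J} to some bodies with flat points. The recent survey \cite[\S4.2]{Sch} lists both the range of $\alpha$ and the limit law as open problems. We first show that every positive exponent is allowed.

\begin{theorem}\label{T1}
For every $\Omega\in\cC$ and every $0<\alpha\leq1$ there is a constant $C$ such that, for all $r\geq1$ and $0<t\leq r^{-\alpha}$,
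\[
|V(r,t)-\lambda(r,t)|\leq C\lambda(r,t)\,t^{\alpha^2/25}.
\]
\end{theorem}

The condition $t\to0$ alone is not enough: for balls in dimension $d\equiv3$ modulo $4$ this follows from \cite{PS}, as explained in \cite[Remark 1]{CGG}. The next theorem shows that the range in Theorem \ref{T1} is the right one in every dimension. We identify a body with its support function on the unit sphere $\Sph$, so that $\cC$ is an open subset of $C^\infty(\Sph)$.

\begin{theorem}\label{T2}
\textup{(i)} Let $r_j\to+\infty$ and $t_j\to0+$, with $\liminf\log(1/t_j)/\log r_j=0$. Then $V(r_j,t_j)/\lambda(r_j,t_j)$ does not tend to $1$ for a residual set of bodies in $\cC$.

\textup{(ii)} For every $\Omega\in\cC$ and every $\kappa>0$ there are $r_j\to+\infty$ and $0<t_j\leq\kappa(\log r_j)^{-1/d}$ such that $V(r_j,t_j)/\lambda(r_j,t_j)$ stays away from $1$.
\end{theorem}

Hence, given $r_j\to+\infty$ and $t_j\to0+$, the variance is asymptotic to the mean for all bodies in $\cC$ if and only if $t_j\leq r_j^{-\alpha}$ for some $\alpha>0$ and all large $j$. For almost every body, on the other hand, the obstruction in (ii) is the only one, and the whole limit law can be determined. Let $g_k,g_k'$ be independent standard normal variables, and define
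\[
W(z)=\sum_{k\in\Z^d}\exp\left(-\log^2(2+|k|)\right)\left(g_k\cos(k\cdot z)+g_k'\sin(k\cdot z)\right).
\]
This function is almost surely smooth, and its restriction to $\Sph$ belongs to any given nonempty open subset of $C^\infty(\Sph)$ with positive probability. We measure the distance from the Poisson law by
\[
D(r,t)=\sup_{j\geq0}\Big|\,|\{x\in\T^d:\cN(x)\leq j\}|-\exp(-\lambda)\sum_{i=0}^{j}\frac{\lambda^i}{i!}\Big|.
\]

\begin{theorem}\label{T3}
Fix any $h_0\in C^\infty(\Sph)$ and let $h=h_0+W|_{\Sph}$. Almost surely on the event that $h$ is the support function of a body in $\cC$, the following holds for this body. Along every sequence of pairs $(r,t)$ with $r\to+\infty$ and $t(\log r)^{1/d}\to0$,
\[
V(r,t)/\lambda(r,t)\to1\qquad\text{and}\qquad D(r,t)\to0.
\]
In particular, if $\lambda\to\lambda_0<+\infty$ then $\cN$ converges in distribution to a Poisson variable with parameter $\lambda_0$, and if $\lambda\to+\infty$ then $(\cN-\lambda)/\sqrt\lambda$ converges in distribution to a standard normal variable.
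\end{theorem}

Here the body is fixed once and for all, no radius is excluded, and the only average is over translations. Since $h_0$ is arbitrary, the exceptional bodies form a Haar null set in the sense of \cite{Ch}; see also \cite{HSY}. So the Poisson conjecture holds for almost every smooth body in every dimension. We do not prove it for every body. See Remark \ref{R2}.

As in \cite{K,CGG}, we start from the Fourier series of $\cN$. Theorems \ref{T1} and \ref{T2} depend on a single exponential sum. For Theorem \ref{T3} we borrow from \cite{Si,M} the idea of randomizing the shape. A very small smooth perturbation moves different pieces of the annulus independently around the torus, and a concentration inequality then allows us to treat all radii at once. The proofs are divided into lemmas.

We write $e(s)=\exp(2\pi is)$, and $A\lesssim B$ for $A\leq CB$. Functions on $\Sph$ that play the role of support functions are extended to $\R^d$ by positive homogeneity of degree one. If $h$ is the support function of $\Omega$, then $\nabla h(\xi)$ is the boundary point with outer normal $\xi/|\xi|$, and $K(\xi)$ denotes the curvature at this point. A constant is called \emph{uniform} if it depends on $\Omega$ only through positive lower bounds for $h|_{\Sph}$ and for the principal radii of curvature, and upper bounds for finitely many derivatives of $h|_{\Sph}$. Put
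\begin{gather*}
b_\Omega(\xi)=\pi^{-1}e\left(\tfrac{d-1}8\right)K(\xi)^{-1/2}\sin(\pi h(\xi))|\xi|^{-(d+1)/2},\\
B(\xi)=b_\Omega(\xi)b_\Omega(-\xi),\qquad \zeta(\xi)=h(\xi)+h(-\xi).
\end{gather*}
For an amplitude $b$ define
\[
f_b(x)=t^{d/2}\sum_{n\neq0}b(tn)e(n\cdot x-rh(n)),\qquad Y(r,t)=t^d\sum_{n\neq0}B(tn)e(-r\zeta(n)),
\]
where $n$ runs over $\Z^d$. Note that
\begin{equation}\label{eb}
|b_\Omega(\xi)|\lesssim\min\{1,|\xi|\}|\xi|^{-(d+1)/2},\qquad|\nabla b_\Omega(\xi)|\lesssim|\xi|^{-(d+1)/2}.
\end{equation}
The first lemma is essentially \cite[Lemmas 3--5]{CGG}. We include a proof because we need the uniformity.

\begin{lemma}\label{L1}
One has $2\|b_\Omega\|_2^2=d|\Omega|$. For $0<t\leq1\leq r$, with uniform constants,
\begin{gather}
\left\|(r^{d-1}t)^{-1/2}(\cN-\lambda)-2\re f_{b_\Omega}\right\|_{L^2(\T^d)}\lesssim t^{1/2},\label{e1}\\
2\|f_{b_\Omega}\|_2^2=d|\Omega|+O(t^{1/2}),\label{e2}\\
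\frac{V(r,t)}{\lambda(r,t)}=1+\frac{2\re Y(r,t)}{d|\Omega|}+O(t^{1/2}).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu$ be the surface measure on $\partial\Omega$ multiplied by the distance from the origin to the tangent hyperplane. The Fourier coefficients of $\cN$ are
\[
\widehat\chi_{\Omega(r,t)}(n)=\int_{r-t/2}^{r+t/2}s^{d-1}\widehat\mu(sn)\,ds.
\]
By stationary phase \cite[Theorems 7.7.1, 7.7.5 and 7.7.14]{Ho}, for $|\xi|\geq1/2$ and with a uniform constant,
\begin{gather*}
\widehat\mu(\xi)=A(\xi)+\overline{A(-\xi)}+O(|\xi|^{-(d+1)/2}),\\
A(\xi)=h(\xi)|\xi|^{-(d+1)/2}K(\xi)^{-1/2}e\left(\tfrac{d-1}8-h(\xi)\right).
\end{gather*}
An integration by parts gives
\[
\int_{r-t/2}^{r+t/2}s^{(d-1)/2}e(-sh(n))\,ds=r^{(d-1)/2}e(-rh(n))\frac{\sin(\pi th(n))}{\pi h(n)}+O\Big(\frac{r^{(d-3)/2}t}{|n|}\Big).
\]
Hence, for $n\neq0$, the $n$-th coefficients of $\cN$ and of $2(r^{d-1}t)^{1/2}\re f_{b_\Omega}$ differ by $O(r^{(d-3)/2}t|n|^{-(d+1)/2})$. This proves \eqref{e1}. In polar coordinates,
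\[
2\|b_\Omega\|_2^2=\frac2\pi\int_0^{+\infty}\frac{\sin^2s}{s^2}\,ds\int_{\Sph}\frac{h}{K}=\mu(\partial\Omega)=d|\Omega|.
\]
Now $\|f_{b_\Omega}\|_2^2$ is a Riemann sum for $\|b_\Omega\|_2^2$, and by \eqref{eb} the error is $O(t\log(2/t))$. This gives \eqref{e2}. Finally, $\|2\re f_{b_\Omega}\|_2^2=2\|f_{b_\Omega}\|_2^2+2\re Y$ and $\lambda=d|\Omega|r^{d-1}t(1+O(t^2))$, and \eqref{e3} follows.
\end{proof}

In \cite{CGG} the sum $Y$ is estimated by Poisson summation. We use derivatives of high order instead, as is done for the lattice point discrepancy in \cite{Mu}. By homogeneity, no hypothesis beyond positive curvature is needed. We quote \cite[Theorem 1]{HB}: if $k\geq3$ and $0<\sigma\leq F^{(k)}\leq H\sigma$ on $(0,N)$, then
\begin{equation}\label{hb}
\Big|\sum_{1\leq j\leq N}e(F(j))\Big|\leq C(H,k,\varepsilon)N^{1+\varepsilon}\Big(\sigma^{\frac1{k(k-1)}}+N^{-\frac1{k(k-1)}}+N^{-\frac2{k(k-1)}}\sigma^{-\frac2{k^2(k-1)}}\Big).
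\end{equation}

\begin{lemma}\label{L2}
Let $A\geq1$, $N\geq1$ and $1\leq r\leq N^A$. Let $w$ be a smooth function supported in $N/2\leq|\xi|\leq2N$, with $|w|+N|\nabla w|\leq1$. Then, with a uniform constant that also depends on $A$,
\[
\Big|\sum_{n\in\Z^d}w(n)e(-r\zeta(n))\Big|\lesssim N^{d-(A+3)^{-2}}.
\]
\end{lemma}

\begin{proof}
Let $k\geq3$ be the least integer with $r\leq N^{k-2}$. Then $k<A+3$ and $N^{-2}\leq rN^{1-k}\leq N^{-1}$. Take $1/2\leq|\xi|\leq2$ and a unit vector $u\perp\xi$. By the curvature assumption $\partial_u^2\zeta(\xi)\geq c>0$. Since $\partial_u^2\zeta$ is homogeneous of degree $-1$,
\[
D^k\zeta(\xi)[\xi,\dots,\xi,u,u]=(-1)^k(k-2)!\,\partial_u^2\zeta(\xi).
\]
So the norm of the symmetric tensor $D^k\zeta(\xi)$ is bounded below. A polynomial of degree $k$ is determined by its values on $\{0,\dots,k\}^d$. Therefore some $v\neq0$ in this finite set satisfies $|\partial_v^k\zeta(\xi)|\geq c'>0$, and the bound $c'/2$ persists on a ball of uniform radius around $\xi$.

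After a dilation and a partition of unity with a bounded number of terms, we may assume that $w$ is supported in a ball of radius at most $N$ on which $|\partial_v^k\zeta|$ is comparable to $N^{1-k}$. This ball meets $O(N^{d-1})$ progressions $n_0+\Z v$, each in $O(N)$ consecutive terms. Apply \eqref{hb} to $F(s)=\pm r\zeta(n_0+sv)$, with $\sigma$ comparable to $rN^{1-k}$. Since $(2k-4)/(k-1)\geq1$, every partial sum is $O(N^{1+\varepsilon-1/k^2})$. The variation of $w$ along a progression is bounded, so partial summation gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\beta=\alpha^2/25$. Split $Y$ by a smooth dyadic partition of unity into pieces with $|n|$ comparable to $N=1,2,4,\dots$. By \eqref{eb}, the weight $w$ of such a piece satisfies $|w|+N|\nabla w|\lesssim N^{-d}\min\{1,tN\}$. For $N<t^{-1/2}$ we estimate trivially. For $N\geq t^{-1/2}$ we have $r\leq N^{2/\alpha}$, and Lemma \ref{L2} applies with $(2/\alpha+3)^{-2}\geq\beta$. Hence
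\[
|Y(r,t)|\lesssim\sum_{N<t^{-1/2}}tN+\sum_{N\geq t^{-1/2}}\min\{1,tN\}N^{-\beta}\lesssim t^\beta.
\]
The theorem follows from \eqref{e3}, and its constant is uniform.
\end{proof}

In the opposite direction, $Y$ is large when the phases $r\zeta(n)$ line up. We achieve this either by choosing the radius, through the classical device of simultaneous approximation, or by perturbing the body.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0<\varepsilon<1$. Choose a nonzero Schwartz function $p$ on $\R$ whose Fourier transform $\widehat p$ is nonnegative and supported in $[\varepsilon/2,\varepsilon]$. Where $0<\zeta(\xi)<1$ both sines in $B$ are positive, so that $B(\xi)=e(\frac{d-1}4)|B(\xi)|\neq0$.

We begin with (ii). For every real $r_0$,
\begin{equation}\label{ep}
\int_\R p(s)\,2\re Y(r_0+st,t)\,ds=e\left(\tfrac{d-1}4\right)t^d\sum_{n\neq0}|B(tn)|\,\widehat p(\zeta(tn))\,e(-r_0\zeta(n)).
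\end{equation}
The sum involves $H\leq C(\varepsilon/t)^d$ values $\zeta(n)$, with $C$ independent of $\varepsilon$. By Dirichlet's theorem there is $r_0\in[1/t,6^H/t]$ such that all the corresponding numbers $r_0\zeta(n)$ are within $1/6$ of integers. Then, for small $t$, the modulus of \eqref{ep} is at least $\frac14\int|B|\,\widehat p(\zeta)\,d\xi>0$. Since $Y$ is bounded and $p$ is integrable, there are $c,s_0>0$ independent of $t$ such that $|\re Y(r,t)|\geq c$ for some $r=r_0+st$ with $|s|\leq s_0$. If $\varepsilon$ is small in terms of $\kappa$, then $\log r\leq\kappa^dt^{-d}$ for small $t$. Now let $t\to0$ and use \eqref{e3}.

For (i), pass to a subsequence with $t_j=r_j^{-o(1)}$, and define
\[
I_\Omega(s)=\int_{\R^d}B(\xi)e(-s\zeta(\xi))\,d\xi.
\]
As in \eqref{ep}, $\int p(s)\re I_\Omega(s)\,ds\neq0$, so $\re I_\Omega$ is not identically zero. Also, $I_\Omega(s)$ is continuous in $\Omega$. Hence $\cC$ is covered by countably many open sets $\mathcal U$, on each of which $2|\re I_\Omega(s)|>3cd|\Omega|$ for some fixed $s\in\R$ and $c>0$. The sets
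\[
\mathcal U_J=\{\Omega\in\mathcal U:\ |V(r_j,t_j)/\lambda(r_j,t_j)-1|>c\ \text{ for some }j\geq J\}
\]
are open, and it suffices to show that they are dense in $\mathcal U$.

Fix $\Omega\in\mathcal U$ and a large $L$. The directions of the primitive integer vectors $m$ with $|m|\leq L/t_j$ are centers of disjoint caps of radius comparable to $(t_j/L)^2$. On each cap add to $h$ a smooth bump of height $\varepsilon_m=\varepsilon_{-m}$, with $|\varepsilon_m|\leq1/r_j$. This changes $\zeta(m)$ into $\zeta_j(m)=\zeta(m)+2\varepsilon_m|m|$, so we can arrange that
\[
r_j\zeta_j(m)\equiv st_j\zeta(m)\pmod1.
\]
By homogeneity the same congruence holds for every nonzero integer vector of length at most $L/t_j$. The $C^k$ norm of the perturbation is $O((L/t_j)^{2k}/r_j)$, which tends to zero for every $k$. So, for large $j$, we obtain bodies $\Omega_j\in\cC$ that converge to $\Omega$. By \eqref{eb} and the convergence of Riemann sums, the body $\Omega_j$ satisfies
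\[
Y(r_j,t_j)=I_\Omega(s)+O(1/L)+o(1).
\]
If $L$ is large enough, the uniform estimate \eqref{e3} gives $\Omega_j\in\mathcal U_J$ for all large $j$.
\end{proof}

We turn to Theorem \ref{T3}, and from now on $h=h_0+W|_{\Sph}$. The first step is to extract from $h$ many independent local perturbations.

For small $\delta>0$, let $Q_\nu$ be the cubes meeting $\Sph$ in some translate of the grid of side $\delta$. There are $O(\delta^{1-d})$ of them. Let $Q_\nu'$ be the concentric open cubes of side $\delta-\delta^2$. Given a finite measure on $\Sph$, an average over the translates shows that the grid can be placed so that at most a fraction $d\delta$ of the mass lies outside $\bigcup Q_\nu'$. We then say that the grid is \emph{adapted} to the measure. Products of rescaled copies of a fixed Gevrey step function give cutoffs $\psi_\nu$, supported in the interior of $Q_\nu$ and equal to $1$ on $Q'_\nu$, with $|\partial_i^l\psi_\nu|\leq(Cl^2\delta^{-2})^l$ for $l\geq1$.

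For each $\nu$, permute the coordinates and change a sign so that $\xi=(y,q)\in\R^{d-1}\times\R$ with $q\geq1/(2\sqrt d)$ on $Q_\nu$. For every monomial $P$ of degree at most $3$ in $d-1$ variables, set
\[
\phi_{\nu,P}(\xi)=\psi_\nu(\xi/|\xi|)\,qP(y/q).
\]

\begin{lemma}\label{L3}
There is $C_0=C_0(d)\geq1$ such that, with $a=\exp(-C_0\log^2(1/\delta))$ and on an enlarged probability space,
\[
h=h'+a\sum_{\nu,P}\gamma_{\nu,P}\phi_{\nu,P},
\]
where the $\gamma_{\nu,P}$ are independent standard normal variables, which are also independent of the random smooth function $h'$.
\end{lemma}

\begin{proof}
On $\Sph$ the function $\phi_{\nu,P}$ agrees with $\Phi(z)=\psi_\nu(z)qP(y/q)$, where $z=(y,q)$. Extend $\Phi$ with period $2\pi$ in each variable. One has $|\partial_i^l\Phi|\lesssim(Cl^2\delta^{-2})^l$. Integrating by parts about $c\delta|k|^{1/2}$ times gives $|\widehat\Phi(k)|\lesssim\exp(-c\delta|k|^{1/2})$. Splitting the following sum at $|k|=\delta^{-4}$, we get
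\[
\sum_{k\in\Z^d}\exp\left(2\log^2(2+|k|)\right)|\widehat\Phi(k)|^2\leq\exp\left(C\log^2(1/\delta)\right).
\]
Write the series defining $W$ as $\sum_lg_lE_l$, with standard normal $g_l$. Let $M$ be the matrix whose rows are the coefficients of the functions $\Phi$ in the system $\{E_l\}$. If $C_0$ is large, the Hilbert--Schmidt norm of $aM$ is at most $1$. With a new independent standard normal vector $\widetilde g$, set
\[
\gamma=aMg+(I-a^2MM^*)^{1/2}\widetilde g.
\]
Then $\gamma$ is a standard normal vector. The sequence $g-aM^*\gamma$ is uncorrelated with $\gamma$, hence independent of it. Take $h'=h_0+\sum_l(g-aM^*\gamma)_lE_l$ on $\Sph$.
\end{proof}

We shall use three further facts.

(a) The monomials of degree at most $1$ contribute $\sum_\nu\psi_\nu(\xi/|\xi|)\,v_\nu\cdot\xi$, where the $v_\nu$ are independent normal vectors with covariance $a^2I$. Let $u_\nu=rv_\nu$ modulo $\Z^d$. In our applications $r$ is large, $\delta^{-d}\leq r$ and $ra\geq r^{1/2}$. By Poisson summation, the joint density of the $u_\nu$ on the product of tori is then at most $2$. So, in bounding the probability of an event that depends on the $v_\nu$ only through the $u_\nu$, we may take the $u_\nu$ independent and uniform, at the cost of a factor $2$.

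(b) Let $Z$ be a bounded function of finitely many independent variables. Let $\Delta_\nu Z$ be the supremum of the changes of $Z$, in absolute value, when only the $\nu$-th variable is altered. If $\sum_\nu(\Delta_\nu Z)^2\leq\sigma^2$ at every point, then
\[
\PP(|Z-\E Z|>s)\leq2\exp\left(-s^2/(2\sigma^2)\right).
\]
This is \cite[Theorem 6.7]{BLM}, applied to $Z$ and $-Z$.

(c) For $R=2,4,8,\dots$, consider the pairs $(r,t)\in[R,2R]\times(0,1]$ whose coordinates are multiples of $R^{-d-1}$. We call their union the \emph{net}. There are $O(R^{2d+3})$ pairs for each $R$. By the Borel--Cantelli lemma, among events indexed by the net and having probability $O(r^{-2d-4})$, almost surely only finitely many occur.

Annuli of small and of large volume need different arguments. The dividing width is
\[
T(r)=r^{1-d}\exp\left((\log r)^{1/3}\right).
\]

\begin{lemma}\label{L4}
Almost surely on the event $h\in\cC$, one has $D(r,t)\to0$ as $r\to+\infty$, uniformly for $0<t\leq T(r)$.
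\end{lemma}

\begin{proof}
Let $k_0\geq2$ bound the number of derivatives on which the constant in Theorem \ref{T1} depends when $\alpha=1/2$. Let $\cC_m$ be the set of bodies for which $h|_{\Sph}$ and the radii of curvature are at least $1/m$, and $\|h\|_{C^{k_0}(\Sph)}\leq m$. It suffices to work on the event $h\in\cC_m$, with constants depending on $m$.

Fix a large $r$ and $0<t\leq2T(r)$, and put $\delta=\exp(-(\log r)^{2/5})$. Apply Lemma \ref{L3} with a grid adapted to surface measure, and absorb the monomials of degree $2$ and $3$ into $h'$. Thus
\[
h(\xi)=h'(\xi)+\sum_\nu\psi_\nu(\xi/|\xi|)\,v_\nu\cdot\xi .
\]
Call $v=(v_\nu)$ admissible if $|v_\nu|\leq a\log r$ for all $\nu$. The probability that $v$ is not admissible decays faster than any power of $r$. For admissible $v$,
\[
\|h-h'\|_{C^{k_0}(\Sph)}\lesssim a\delta^{-2k_0}\log r\leq\delta^2.
\]
We may therefore condition on $h'$ and assume that $h'\in\cC_{2m}$. Then every admissible $v$ gives a body in $\cC_{3m}$, and $\lambda=\lambda'(1+O(\delta))$, where $\lambda'$ is the volume of the annulus of $h'$. Note that $\delta(1+\lambda')^2\leq\delta^{3/4}$.

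The sets
\[
A_\nu=\{s\nabla h'(\xi):\ \xi\in\Sph\cap Q_\nu',\ |s-r|<(1-\delta)t/2\}
\]
do not depend on $v$, and they satisfy $|A_\nu|\lesssim\delta\lambda'$ and $\sum|A_\nu|=\lambda'(1+O(\delta))$. For $\xi\in\Sph\cap Q_\nu'$ one has $\nabla h(\xi)=\nabla h'(\xi)+v_\nu$, hence
\[
s\nabla h'(\xi)+rv_\nu=s\nabla h(\xi)+(r-s)v_\nu.
\]
For admissible $v$ the last term is $O(\delta^2t)$, so $A_\nu+rv_\nu\subset\Omega(r,t)$. These translates are disjoint, because $\nabla h$ is bi-Lipschitz on $\Sph$, the cubes $Q'_\nu$ are $\delta^2$ apart, and $r\delta^2$ is large. Define
\[
F_\nu(x)=\sum_{k\in\Z^d}\chi_{A_\nu}(x+k),\qquad\cM_u(x)=\sum_\nu F_\nu(x-u_\nu).
\]
We have shown that, for admissible $v$,
\begin{equation}\label{eM}
0\leq\cM_u\leq\cN,\qquad\int_{\T^d}(\cN-\cM_u)\lesssim\delta\lambda'.
\end{equation}

Every $u=(u_\nu)$ comes from some admissible $v$, since $a\log r\geq\sqrt d/r$. Also $t\leq r^{-1/2}$ and $t^{1/100}\leq\delta$. By \eqref{eM} and the uniform version of Theorem \ref{T1}, for every $u$,
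\[
\int_{\T^d}\cM_u(\cM_u-1)\leq\int_{\T^d}\cN(\cN-1)=\lambda^2+V-\lambda\leq\lambda'^2+O(\delta^{3/4}).
\]
The average of the left-hand side over uniform $u$ is
\[
\sum_\nu\int_{\T^d}F_\nu(F_\nu-1)+\Big(\sum_\nu|A_\nu|\Big)^2-\sum_\nu|A_\nu|^2 .
\]
It follows that $\sum_\nu\int F_\nu(F_\nu-1)\lesssim\delta^{3/4}$.

For uniform $u$ and fixed $x$, the variables $F_\nu(x-u_\nu)$ are independent. By the last estimate they all coincide with the Bernoulli variables $\min\{1,F_\nu(x-u_\nu)\}$, except with probability $O(\delta^{3/4})$. The means $p_\nu$ of these Bernoulli variables satisfy $\sum p_\nu=\lambda'+O(\delta^{3/4})$ and $\sum p_\nu^2\lesssim\delta^{3/4}$. By Le Cam's inequality \cite{LC}, the law of their sum is within $\sum p_\nu^2$ in total variation of the Poisson law with parameter $\sum p_\nu$. Therefore, with
\[
Z_j(u)=|\{x\in\T^d:\cM_u(x)\leq j\}|,
\]
the mean $\E Z_j$ is within $O(\delta^{3/4})$ of the Poisson distribution function with parameter $\lambda'$, uniformly in $j$.

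Altering $u_\nu$ changes $Z_j$ by at most $2|A_\nu|$, and $\sum|A_\nu|^2\lesssim\delta^{3/4}$. By (b),
\[
\PP\left(|Z_j-\E Z_j|>\delta^{1/4}\right)\leq2\exp(-c\delta^{-1/4}),
\]
which decays faster than any power of $r$. Only $O(r^d)$ of the functions $Z_j$ are not identically $1$. Together with (a) and \eqref{eM}, this gives
\[
\PP\left(h\in\cC_m,\ D(r,t)>2\delta^{1/4}\right)\lesssim r^{-2d-4}.
\]
By (c), the lemma holds on the net, in the range $t\leq2T(r)$. Passing from an arbitrary pair to a nearest pair of the net changes the annulus by a set of volume $O(r^{-2})$, and so it changes $D$ by $O(r^{-2})$.
\end{proof}

When the volume is large we need a fourth moment estimate for the pieces. It rests on the following count.

\begin{lemma}\label{L5}
Let $L\geq1$, $N\geq2$, $0<\delta\leq1$ and $\eta>0$, with $N\eta^{d-1}\leq1$. Consider quadruples of integer points $n_i=(y_i,q_i)\in\Z^{d-1}\times\Z$ with $N/L\leq q_i\leq LN$ and $|y_i|\leq LN$, and put $\theta_i=y_i/q_i$. Let $J$ be the number of those for which $n_1+n_2=n_3+n_4$, $|\theta_1-\theta_2|\leq\delta$, $|\theta_3-\theta_4|\leq\delta$, and
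\begin{equation}\label{eP}
|q_1P(\theta_1)+q_2P(\theta_2)-q_3P(\theta_3)-q_4P(\theta_4)|\leq\eta
\end{equation}
for all monomials $P$ of degree $2$ and $3$. Then, with a constant depending only on $d$ and $L$,
\[
J\lesssim N^{2d}\left(\delta+\left((N\eta^{d-1})^{1/3}+N^{-1/(15d)}\right)\log N\right).
\]
\end{lemma}

\begin{proof}
Put $\rho=N\eta^{d-1}$. Increasing $\eta$ if necessary, we may assume that $N^{-1/5}\leq\rho\leq1$. Let $q=q_1+q_2=q_3+q_4$, and set
\[
\theta=\frac{y_1+y_2}q,\qquad w_1=\frac{y_1-q_1\theta}{\sqrt{q_1q_2}},\qquad w_3=\frac{y_3-q_3\theta}{\sqrt{q_3q_4}}.
\]
Then $|w_1|$ is comparable to $|\theta_1-\theta_2|$, and $|w_3|$ to $|\theta_3-\theta_4|$. Exchanging $n_3$ and $n_4$ changes the sign of $w_3$, so we may assume that $w_1\cdot w_3\geq0$.

The left-hand side of \eqref{eP} vanishes for affine $P$. Hence it is $O(\eta)$ for $P(z)=(\omega\cdot(z-\theta))^j$, where $|\omega|=1$ and $j=2,3$. A direct computation turns these two bounds into
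\begin{gather}
\left|(\omega\cdot w_1)^2-(\omega\cdot w_3)^2\right|\lesssim\eta/N,\label{eq2}\\
\left|(\omega\cdot w_1)^3s(q_1)-(\omega\cdot w_3)^3s(q_3)\right|\lesssim\eta/N,\label{eq3}
\end{gather}
where $s(z)=(q-2z)/\sqrt{z(q-z)}$. Note that $s(q_1)$ and $s(q_3)$ are bounded, and that $s'\leq-4/q$.

Let $\Delta_0=\sqrt{\eta/N}$. Classify the quadruples by the least $\Delta=2^j\Delta_0$, $j\geq0$, such that $|w_1|,|w_3|\leq\Delta$. There are $O(\log N)$ classes, and $\Delta\lesssim\delta+\Delta_0$. In the class $\Delta$ one has
\begin{equation}\label{ew}
|w_1-w_3|\leq\frac{C\eta}{N\Delta},\qquad|q_1-q_3|\leq CU,\qquad\text{where }U=\min\{N,\eta\Delta^{-3}\}.
\end{equation}
Indeed, this is trivial if $\Delta=\Delta_0$. Otherwise, a suitable $\omega$ in \eqref{eq2} gives $|w_1-w_3||w_1+w_3|\lesssim\eta/N$, which is the first bound. Then \eqref{eq3}, with $\omega$ parallel to the longer of $w_1$ and $w_3$, gives $\Delta^3|s(q_1)-s(q_3)|\lesssim\eta/N$, which is the second.

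Let $J_\Delta(X)$ count the quadruples in the given box with $n_1+n_2=n_3+n_4$, $|w_1|,|w_3|\leq\Delta$, $|w_1-w_3|\leq C\eta/(N\Delta)$ and $|q_1-q_3|\leq X$. We have to estimate $J_\Delta(CU)$.

Suppose that $d\geq3$. Then $N\Delta\geq\sqrt{N\eta}\geq1$. Choosing in turn $n_1$, $q_2$, $y_2$, $q_3$ and $y_3$, we find
\begin{align*}
J_\Delta(CU)&\lesssim N^d\cdot N\cdot(N\Delta)^{d-1}(1+U)(1+\eta/\Delta)^{d-1}\\
&\lesssim N^{2d}\left(\Delta+\rho+\Delta^{d-1}U\right).
\end{align*}
If $d=3$, then $\Delta^2U\leq N^{1/3}\eta^{2/3}=\rho^{1/3}$. If $d\geq4$, then $\Delta^{d-1}U\lesssim\eta\leq N^{-1/(d-1)}$. Summing over $\Delta$ proves the lemma in this case.

Suppose that $d=2$. Put $X=\rho/\Delta$ and $M=1+N\Delta$. Since $N\Delta\geq\sqrt\rho$, we have $X\leq N$, $\eta/\Delta\leq1$ and $M\leq2N\Delta/\sqrt\rho$. We claim that
\begin{equation}\label{eX}
J_\Delta(X)\lesssim N^2M(N+X^2).
\end{equation}
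The quadruples with $q_1=q_3$ contribute $O(N^3M)$, by the same count as above. Now fix $q_1,q_2,q_3$ with $1\leq k=|q_3-q_1|\leq X$. Then
\begin{equation}\label{ey}
y_3=q_3\theta+\sqrt{q_3q_4}\,w_1+O(\eta/\Delta).
\end{equation}
Subtracting $y_1=q_1\theta+\sqrt{q_1q_2}\,w_1$ gives
\[
y_3-y_1=(q_3-q_1)\theta_1+O(k\Delta+\eta/\Delta).
\]
So $y_3-y_1$ takes $O(k)$ values, and for each of them $y_1$ takes $O(M+X/k)$ values. The main term in \eqref{ey} is a linear form in $y_1,y_2$, in which the coefficient of $y_2$ is
\[
\sqrt{\frac{q_3}{q_2}}\ \frac{q_3-q_1}{\sqrt{q_2q_3}+\sqrt{q_1q_4}}.
\]
Its modulus is comparable to $k/N$. Hence, for fixed $y_1$ and $y_3$, there are $O(X/k)$ values of $y_2$. There are also $O(M)$ of them, since $|w_1|\leq\Delta$. Altogether we get
\[
O\left(k(M+X/k)\min\{M,X/k\}\right)=O(MX)
\]
solutions for each of the $O(N^2X)$ triples $q_1,q_2,q_3$. This proves \eqref{eX}.

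We pass from $X$ to $CU$ by a standard spacing argument. When $n_1+n_2$ is fixed, the points $(w_1,q_1)$ and $(w_3,q_3)$ are the images of $n_1$ and $n_3$ under the same map. Divide the plane into rectangles with sides $C\eta/(N\Delta)$ and $X$. Each rectangle is paired by \eqref{ew} with $O(1+U/X)$ rectangles, so the Cauchy--Schwarz inequality gives $J_\Delta(CU)\lesssim(1+U/X)J_\Delta(X)$. Since $X,U\leq N$,
\[
\frac{J_\Delta(CU)}{N^4}\lesssim\frac MN\Big(1+X+\frac UX\Big)\lesssim\Delta+\frac1N+\sqrt\rho+\frac{\Delta^2U}{\rho^{3/2}}.
\]
The last term is at most $N^{1/3}\eta^{2/3}\rho^{-3/2}=N^{-1/3}\rho^{-5/6}\leq N^{-1/6}$. Summing over $\Delta$ completes the proof.
\end{proof}

The next lemma is in the spirit of the central limit theorems of R. Salem and A. Zygmund \cite{SZ} for trigonometric sums with random signs. Here the phases are independent only in blocks. Convexity is not needed.

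\begin{lemma}\label{L6}
Let $b\in C_c^\infty(\R^d\setminus\{0\})$. Almost surely, along every sequence with $r\to+\infty$, $t\geq T(r)$ and $t(\log r)^{1/d}\to0$, the function $2\re f_b$ on $\T^d$ converges in distribution to a centered normal variable with variance $2\|b\|_2^2$.
\end{lemma}

\begin{proof}
Fix rational numbers $\tau$ and $0<\varepsilon<1$. Constants may depend on $b$ and $\tau$, but not on $\varepsilon$. We shall find $\kappa>0$ such that, for large $r$ and $T(r)/2\leq t\leq2\kappa(\log r)^{-1/d}$,
\begin{equation}\label{ec}
\PP\left(\Big|\int_{\T^d}\exp(2i\tau\re f_b)\,dx-\exp(-\tau^2\|b\|_2^2)\Big|>C\varepsilon\right)\lesssim r^{-2d-4}.
\end{equation}
This suffices. Indeed, (c) takes care of the pairs in the net. The derivatives of $f_b$ with respect to $r$ and $t$ have $L^2$ norm at most $C(h)/t\leq C(h)r^{d-1}$, so the estimate passes to all pairs with $T(r)\leq t\leq\kappa(\log r)^{-1/d}$. Finally, $\|f_b\|_2$ is bounded, so convergence of the characteristic functions at rational points implies convergence in distribution.

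Put $N=1/t$ and $\delta=(\log r)^{-5}$. Apply Lemma \ref{L3} with a grid adapted to the counting measure of the directions $n/|n|$, taken over the integer points $n$ with $tn$ in the support of $b$. Let $\Lambda_\nu$ be the set of those $n$ for which $n/|n|\in Q'_\nu$ and $\gcd(n)\leq\varepsilon^{-2}$. This discards $O((\delta+\varepsilon^2)N^d)$ frequencies. Hence, for large $r$, the function $f_b$ is within $O(\varepsilon)$ in $L^2$ of $f=\sum_\nu f_\nu$, where, writing $n=(y,q)$ in the coordinates attached to $\nu$,
\[
f_\nu(x)=t^{d/2}\sum_{n\in\Lambda_\nu}b(tn)\,e\Big(n\cdot(x-u_\nu)-rh'(n)-ra\sum_{\deg P=2,3}\gamma_{\nu,P}\,qP(y/q)\Big).
\]
Condition on $h'$ and, by (a), take the $u_\nu$ uniform. Then the $f_\nu$ are independent. Their $L^2$ norms are not random, and $\sum\|f_\nu\|_2^2=\|b\|_2^2+O(\varepsilon)$. All the estimates below are uniform in $h'$.

We first bound $m=\max_\nu\|f_\nu\|_2^2$. If $N\geq\log^2r$, then $\Lambda_\nu$ has $O(N(1+N\delta)^{d-1})$ elements. If $N<\log^2r$, then distinct directions are at least $cN^{-2}>\sqrt d\,\delta$ apart, so $\Lambda_\nu$ lies on one ray and has at most $\varepsilon^{-2}$ elements. In both cases
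\begin{equation}\label{em}
m\lesssim(\log r)^{-2}+\varepsilon^{-2}\kappa^d(\log r)^{-1}.
\end{equation}

Next we compute the mean of the characteristic function. For fixed $x$, the variables $2\re f_\nu(x)$ are independent and centered. They have variances $2\|f_\nu\|_2^2$, because $\Lambda_\nu$ and $-\Lambda_\nu$ are disjoint. Expand $\E|f_\nu(x)|^4$ as a sum over quadruples. The average over $u_\nu$ forces $n_1+n_2=n_3+n_4$. The average over the $\gamma_{\nu,P}$ produces the factor $\exp(-2\pi^2r^2a^2\sum_P\Sigma_P^2)$, where $\Sigma_P$ is the left-hand side of \eqref{eP}. Take $\eta=(\log r)/(ra)$. The quadruples that violate \eqref{eP} contribute $O(N^d\exp(-\log^2r))=o(1)$ in total. Moreover,
\[
N\eta^{d-1}\leq2\exp\left(-(\log r)^{1/3}+C(\log\log r)^2\right),
\]
while $N\to+\infty$ and $\log N\lesssim\log r$. Lemma \ref{L5}, applied in each of the finitely many coordinate systems and with $C\delta$ in place of $\delta$, gives $\sum_\nu\E|f_\nu(x)|^4=o(1)$. By Lyapunov's theorem, for large $r$,
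\[
\E\int_{\T^d}\exp(2i\tau\re f)\,dx=\exp(-\tau^2\|b\|_2^2)+O(\varepsilon).
\]

It remains to prove concentration. Let $G(s)$ be $\cos(2\tau s)$ or $\sin(2\tau s)$, and let $Z=\int G(\re f)\,dx$. Altering the $\nu$-th block of variables adds to $f$ a function with spectrum in $\Lambda_\nu$ and with norm at most $2\|f_\nu\|_2$. Let $\Pi_\nu$ be the orthogonal projection onto the frequencies in $\Lambda_\nu$. Since $G'(\re f)$ is real, Taylor's formula gives
\[
\Delta_\nu Z\lesssim\|\Pi_\nu G'(\re f)\|_2\|f_\nu\|_2+\|f_\nu\|_2^2.
\]
The sets $\Lambda_\nu$ are disjoint and $G'$ is bounded, so Bessel's inequality gives $\sum_\nu(\Delta_\nu Z)^2\lesssim m$. By (b), $\PP(|Z-\E Z|>\varepsilon)\leq2\exp(-c\varepsilon^2/m)$. By \eqref{em}, this is $O(r^{-2d-4})$ if $\kappa$ is small enough. This proves \eqref{ec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose a countable subset of $C_c^\infty(\R^d\setminus\{0\})$ that is dense in $L^2(\R^d)$. Fix a realization $h\in\cC$ for which the conclusion of Lemma \ref{L4} holds, and that of Lemma \ref{L6} holds for every $b$ in this subset. Splitting the given sequence in two, we may assume that always $t\leq T(r)$ or always $t\geq T(r)$. In the first case we use Theorem \ref{T1} and Lemma \ref{L4}.

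In the second case $\lambda\to+\infty$. By \eqref{eb} and the convergence of Riemann sums, $\|f_{b_\Omega}-f_b\|_2\to\|b_\Omega-b\|_2$ for each $b$ in the subset. The same is true with $-ib_\Omega$ in place of $b_\Omega$. By density, both $2\re f_{b_\Omega}$ and $2\im f_{b_\Omega}=2\re f_{-ib_\Omega}$ converge in distribution to a centered normal variable with variance $d|\Omega|$. By \eqref{e1}, $(\cN-\lambda)/\sqrt\lambda$ is asymptotically standard normal. So is a normalized Poisson variable with parameter $\lambda$. Since the normal distribution function is continuous, $D(r,t)\to0$.

Finally, by Fatou's lemma, both $\|2\re f_{b_\Omega}\|_2^2$ and $\|2\im f_{b_\Omega}\|_2^2$ have lower limit at least $d|\Omega|$. By \eqref{e2}, their sum tends to $2d|\Omega|$. Hence each of them tends to $d|\Omega|$, and \eqref{e1} gives $V/\lambda\to1$.
\end{proof}

We end with two remarks.

\begin{remark}\label{R1}
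The exceptional set in Theorem \ref{T3} cannot be removed. By Theorem \ref{T2}(i) it is residual, and it also contains the unit ball. Indeed, for the ball $\zeta(n)=2|n|$, so the number of distinct values $\zeta(n)$ in \eqref{ep} is $O(t^{-2})$. When $d=2$ it is $o(t^{-2})$, because the sums of two squares have density zero. In every dimension this number is $o(t^{-d})$, and the proof of Theorem \ref{T2}(ii) gives a sequence with $t(\log r)^{1/d}\to0$ along which $V/\lambda$ stays away from $1$.
\end{remark}

\begin{remark}\label{R2}
The failures of the variance asymptotic in Remark \ref{R1} involve widths that decay more slowly than any power of the radius. For $t\leq r^{-\alpha}$ it is natural to expect that $D(r,t)\to0$ for every body in $\cC$. We have not proved this. Our argument uses infinitely many degrees of freedom in the shape, and the Poisson conjecture for a prescribed body, such as the disc, remains open. We also do not claim that the exponent $\alpha^2/25$ in the error term of Theorem \ref{T1} is optimal.
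\end{remark}

\end{document}
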